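# A constructive local lemma up to the existence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bad events that depend on at most $k$ independent variables each, where the events sharing any two given variables have small total probability. In this setting we replace the hypothesis of the Moser–Tardos theorem by an explicit condition that is best possible up to a factor $1+\varepsilon$. If the condition holds with this slack, a polynomial-time algorithm avoids all the events. If it fails, some system with the same scopes and probability bounds has no solution. On complete $k$-uniform hypergraphs the new condition exceeds Shearer's bound by a factor of $k$. For $k\ge3$, the Moser–Tardos algorithm itself cannot reach it under any selection rule.

## 1. Introduction

A *profile* $(H,p)$ consists of a hypergraph $H=(V,E)$ and numbers $p_e\ge 0$ for $e\in E$. There are $n$ vertices and $m$ nonempty edges, and edges may be repeated. A *system* with this profile consists of independent random variables $(X_x)_{x\in V}$ and events $(A_e)_{e\in E}$, where $A_e$ is determined by the variables in its *scope* $e$ and $\Pr[A_e]\le p_e$. A *solution* is an assignment that avoids all the events.

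The profile is *safe* if, in every such system, the solutions have positive probability. Thus safety is the weakest possible hypothesis for a local lemma stated in terms of scopes and probabilities.

### Previous results

The Moser–Tardos (MT) algorithm samples all the variables and then repeatedly resamples the scope of a violated event.

**Theorem MT** [8]. *Suppose there are $\zeta_e\in(0,1)$ such that*
$$\Pr[A_e]\le \zeta_e\prod_{f\ne e,\ f\cap e\neq\emptyset}(1-\zeta_f)\qquad\text{for all }e.$$
*Then, under any rule for selecting violated events, the MT algorithm finds a solution after at most $\sum_e\zeta_e/(1-\zeta_e)$ resamplings in expectation.*

Kolipaka and Szegedy [7] extended the analysis to Shearer's condition [10]. This condition says that for every $F\subseteq E$, the sum of $\prod_{e\in I}(-p_e)$ over the matchings $I\subseteq F$ is positive.

He, Li and Sun [6] went beyond Shearer's bound on non-chordal dependency graphs. To my knowledge, theirs is the strongest previous constructive result for arbitrary events. It requires Shearer's condition for reduced probabilities $p_e^-\ge p_e-p_e^2/17$, so its gain is a factor $1+o(1)$ when the probabilities are small. The criteria of Harris [3] and Harris–Srinivasan [4] use the internal structure of the events as well as the profile.

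He, Li, Liu, Wang and Xia [5] studied the safe region and showed that it is #P-hard to determine in general. They left open whether the MT algorithm works up to its boundary. Szegedy conjectured that some efficient algorithm succeeds whenever the variable version of the local lemma guarantees a solution (see [11] and the introduction of [6]).

### New results

For a vector $w$ and a set $S\subseteq V$, write $w^S=\prod_{y\in S}w_y$. Given a linear order on $V$, let $\operatorname{top}(e)$ be the last vertex of $e$. Going through $V$ in this order, define
$$u_x=1-\sum_{e:\ \operatorname{top}(e)=x}\frac{p_e}{u^{e-x}}. \tag{1}$$
The profile satisfies the **order condition** if all the $u_x$ are positive for every linear order.

The *rank* of a profile is $\max_e|e|$. Its *overlap* is the maximum over $x\ne y$ of
$$\kappa(x,y)=\sum_{e\ni x,y}p_e.$$
Algorithms are given the profile. As in [8], they may sample a variable or test an event at unit cost.

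**Theorem 1.**

(a) *For all $k\ge2$ and $\varepsilon\in(0,1]$ there is $\delta>0$ with the following property. Let $(H,p)$ have rank at most $k$ and overlap at most $\delta$, and let $(H,(1+\varepsilon)p)$ satisfy the order condition. Then $(H,p)$ is safe, and a Las Vegas algorithm solves every system with this profile in expected time $C(k,\varepsilon)(n+m)^{O(k)}$.*

(b) *Every profile that violates the order condition has a system with no solution.*

In particular, the algorithm in (a) works whenever $(H,(1+\varepsilon)p)$ is safe. This proves Szegedy's conjecture, up to the factor $1+\varepsilon$, for bounded rank and small overlap.

The rank and overlap assumptions are real restrictions, and I claim no improvement outside them. The overlap assumption is mild in two common cases:

- For simple graphs and linear hypergraphs, it holds whenever all $p_e\le\delta$.
- For equal probabilities, it follows from the order condition whenever the maximum codegree is at most $\delta$ times the maximum degree.

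The second theorem measures the gain and shows that a new algorithm is needed.

**Theorem 2.** *Fix $k\ge2$ and $c>0$, and put $c_k=(1-1/k)^{k-1}$. Let $H$ be the complete $k$-uniform hypergraph on $n$ vertices, with $p_e=c/\binom{n-1}{k-1}$ for all $e$. The following hold for all large $n$.*

(a) *If $c<c_k$, the profile is safe and all its systems can be solved in expected polynomial time. If $c>c_k$, it is not safe.*

(b) *If $c>c_k/k$, Shearer's condition fails.*

(c) *If $c>\ln\frac{k}{k-1}$, there is a system with this profile on which the MT algorithm takes $\exp(\Omega(n^{1/6}))$ expected steps under every selection rule.*

So the gain over [6, 7, 8] on these hypergraphs is a factor of at least $k-o(1)$.

We have $\ln\frac32<\frac49=c_3$, and $\ln\frac k{k-1}<\frac13<c_k$ for $k\ge4$. Hence the MT algorithm is not efficient throughout the safe region, which answers the question from [5].

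Part (a) also solves the density Turán problem for complete hypergraphs asymptotically. The critical density is $1-(c_k+o(1))/\binom{n-1}{k-1}$, which for $K_n$ is $1-(1+o(1))/(2n)$. The upper bounds of Csikvári–Nagy [1] and Sanitt–Talbot [9] have $c_k/k$ in place of $c_k$.

### Method

The algorithm usually resamples only one variable of a violated event, which we say is *blamed*. Section 3 shows that the order condition controls the resulting witness trees, however the blame is distributed. Section 4 chooses the blame so that correlations caused by the retained values are negligible. Section 5 removes the remaining rare failures by applying Theorem MT to a table of samples.

Witness trees and sample tables come from [8]. Resampling part of an event was studied in [4]. The construction in Section 2 is a hypergraph form of the star decomposition of [1]. The entropy facts in Section 4 are standard [2].

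## 2. The order condition is necessary

*Proof of Theorem 1(b).* Take an order for which the condition fails, and let $x$ be the first vertex with $u_x\le0$. Let all variables be uniform on $[0,1)$.

For each $y$ before $x$, partition $[u_y,1)$ into intervals $J_e$ of length $p_e/u^{e-y}$, one for each edge with top $y$. Cover $[0,1)$ by subintervals $J_e$ of length at most $p_e/u^{e-x}$, one for each edge with top $x$. Both steps are possible by (1).

For these edges let
$$A_e=\{X_{\operatorname{top}(e)}\in J_e,\ \text{ and } X_z<u_z\text{ for all other }z\in e\}.$$
Let all remaining events be empty. Then $\Pr[A_e]\le p_e$. By induction, any solution has $X_y<u_y$ for all $y$ before $x$. But then every value of $X_x$ violates an event. ∎

We record two consequences of the order condition for $p$.

- Placing $x$ last gives $\sum_{e\ni x}p_e<1$.
- Replacing $p$ by $\theta p$, with $0<\theta<1$, can only increase each $u_x$. By (1), the new values are therefore at least $1-\theta$.

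## 3. Weights for every distribution of blame

In Sections 3–5 we assume the hypotheses of Theorem 1(a) and put $\lambda=(1+\varepsilon)^{1/4}$.

**Lemma 3.** *Let $\delta$ be sufficiently small in terms of $k$ and $\varepsilon$. Suppose that numbers $q_{e,x}\ge0$, for $x\in e$, satisfy $q_e:=\sum_{x\in e}q_{e,x}\le p_e+\delta/m$. Then there is $w\in[1,\infty)^V$ such that, for every $x$,*
$$w_x\ge1+\lambda\sum_{e\ni x}q_{e,x}w^e,\qquad\quad \sum_{e\ni x}q_e\,w^{e-x}\le\lambda^{-2}. \tag{2}$$

*Proof.* We average a truncation of (1) over a suitable random order. Implicit constants depend only on $k$ and $\varepsilon$. Put $B=\lambda/(\lambda-1)$. Fix $\xi\in(0,1)$ with $(1-\xi)^{k-1}\ge1/\lambda$, and an integer $L\ge1$ with $\lambda^{-L}B\le\xi/2$.

**Step 1: truncation.** For a given order and $0\le s\le\lambda^4$, define
$$W_{0,x}=1,\qquad W_{t+1,x}=1+s\sum_{\operatorname{top}(e)=x}p_eW_t^{\,e}.$$
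Let $u$ be given by (1) for $\lambda^4p$. The vector $(1/u_x)$ is a fixed point of this iteration for $s=\lambda^4$. So $W_{t,x}\le1/u_x$ for all $s\le\lambda^4$, and hence
$$\sum_{\operatorname{top}(e)=x}p_eW_t^{\,e-x}\le\lambda^{-4}. \tag{3}$$
For $s\le\lambda^3$ this gives $W_{t+1,x}\le1+W_{t,x}/\lambda$, so $W_{t,x}\le B$.

By induction, $W_{t+1,x}-W_{t,x}$ is a polynomial in $s$ with nonnegative coefficients that is divisible by $s^{t+1}$. It is at most $B$ at $s=\lambda^3$, so it is at most $\lambda^{-t}B$ at $s=\lambda^2$.

From now on let $s=\lambda^2$ and $W=W_L$. For every order,
$$W_x\ge1-\frac\xi2+\lambda^2\sum_{\operatorname{top}(e)=x}p_eW^e. \tag{4}$$

**Step 2: moving one vertex has little effect.** Let $b_t(x,z)$ be the largest change in $W_{t,x}$ caused by moving $z$ within an order. Then $b_0=0$ and $b_t(z,z)\le B$. For $x\ne z$, treating the edges that contain $z$ separately gives
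$$b_{t+1}(x,z)\le2B^k\Big(\kappa(x,z)+b_t(x,z)+\sum_{y\ne x,z}\kappa(x,y)\,b_t(y,z)\Big).$$
Since $\kappa\le\delta$ and $\sum_{y\ne x}\kappa(x,y)\le k$, induction on $t\le L$ yields
$$b_L(x,z)=O(\delta)\quad(x\ne z),\qquad\quad\sum_z b_L(x,z)=O(1). \tag{5}$$
Move $x$ to the end of the order and apply (3) and (5). This shows that, for every order,
$$\sum_{e\ni x}p_eW^{e-x}\le\lambda^{-4}+O(\delta). \tag{6}$$

Now order the vertices by independent continuous random scores, and put $v=\mathbb EW$. For functions $f,g$ of independent coordinates, the Doob martingale decomposition gives
$$|\operatorname{Cov}(f,g)|\le\sum_z\operatorname{osc}_z(f)\operatorname{osc}_z(g),$$
where $\operatorname{osc}_z$ is the largest change caused by changing coordinate $z$. So for $|S|<k$ and $x\notin S$, (5) gives
$$|\operatorname{Cov}(W_x,W^S)|\le B^k\sum_{y\in S}\sum_zb_L(x,z)\,b_L(y,z)=O(\delta).$$
It follows that
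$$\mathbb EW^S=v^S+O(\delta)\qquad(|S|\le k). \tag{7}$$

**Step 3: choosing the scores.** For each edge $e$, choose a probability vector $(\theta_{e,x})_{x\in e}$ with $q_{e,x}=\theta_{e,x}q_e$. For $a\in[0,n]^V$, let the score of $x$ be uniform on $[a_x,a_x+1]$, and put
$$g_x(a)=\mathbb E\sum_{e\ni x}p_eW^e\big(\theta_{e,x}-\mathbf 1[\operatorname{top}(e)=x]\big).$$
The map $g$ is continuous, and $\sum_xg_x=0$. By Brouwer's theorem, some $a$ equals the coordinatewise projection of $a+g(a)$ onto $[0,n]^V$. At this point, $g_x>0$ implies $a_x=n$, and $g_x<0$ implies $a_x=0$.

Suppose $g(a)\neq0$. Then both $0$ and $n$ occur among the $n$ numbers $a_x$, so two consecutive values differ by more than $1$. Let $S$ be the set of vertices above this gap. It contains every $x$ with $g_x>0$ and none with $g_x<0$, so $\sum_{x\in S}g_x>0$. But every edge meeting $S$ has its top in $S$, which gives $\sum_{x\in S}g_x\le0$. This contradiction shows that $g(a)=0$.

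**Step 4: conclusion.** Take expectations in (4) and (6). Using $g(a)=0$, (7) and $q_e\le p_e+\delta/m$, we get for small $\delta$
$$v_x\ge1-\xi+\lambda^2\sum_{e\ni x}q_{e,x}v^e,\qquad\quad\sum_{e\ni x}q_ev^{e-x}\le\lambda^{-3}.$$
The vector $w=v/(1-\xi)$ satisfies (2). ∎

## 4. Choosing the variable to blame

### Reduction to finite domains

Draw $M=\lceil2km^3/\delta^2\rceil$ independent samples of each variable. Replace the variable by a uniformly random index into its list of samples.

The new probability of $A_e$ is an average of indicators over tuples of indices, and its mean is at most $p_e$. Two of these indicators are independent unless their tuples agree in some coordinate, so the variance is at most $k/M$. By Chebyshev's inequality, with probability at least $1/2$ every new probability is at most $p_e+\delta/m$. We check this by enumeration and repeat until it holds.

We now work with the new system. It satisfies $\Pr[A_e]\le p_e+\delta/m$, and hence
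$$\sum_{e\ni x}\Pr[A_e]\le2,\qquad\quad\sum_{e\ni x,y}\Pr[A_e]\le2\delta\quad(x\ne y). \tag{8}$$

### The blame lemma

Let $\mu(\sigma)$ denote the probability of a partial assignment $\sigma$. We view $A_e$ as a set of assignments with domain $e$, and call these assignments *bad*. For nonempty $\sigma$ and $x\notin\operatorname{dom}\sigma$, put
$$d(\sigma)=\sum_{e\supseteq\operatorname{dom}\sigma}\Pr[A_e\mid\sigma],\qquad\quad d(\sigma;x)=\sum_{e\supseteq\operatorname{dom}\sigma\cup\{x\}}\Pr[A_e\mid\sigma].$$

**Lemma 4.** *Let $\eta,\gamma\in(0,1)$ and $K=2^{k+2}/\eta$. Let $\delta$ be sufficiently small in terms of $k,\eta,\gamma$. In time $(n+mM^k)^{O(1)}$, for fixed $k,\eta,\gamma$, one can compute a family $\mathcal E$ of nonempty assignments, each to at most $k$ variables, with the following properties.*

(i) *For every variable $y$, the members $\rho\in\mathcal E$ with $y\in\operatorname{dom}\rho$ have $\sum\mu(\rho)\le\eta$.*

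(ii) *For each bad assignment $\tau$ that contains no member of $\mathcal E$, one can also compute $\operatorname{bl}(\tau)\in\operatorname{dom}\tau$ such that every nonempty $\sigma\subseteq\tau$ satisfies*
$$d(\sigma)\le K,\qquad\text{and}\qquad d(\sigma;\operatorname{bl}(\tau))\le\gamma\ \text{ if }\operatorname{bl}(\tau)\notin\operatorname{dom}\sigma.$$

*Proof.* Call the sum in (i) the *mass at $y$*. First put into $\mathcal E$ every $\sigma$ with $d(\sigma)>K$. By (8), these have mass at most $K^{-1}2^k\sum_{e\ni y}\Pr[A_e]\le\eta/2$ at each $y$.

A *flag* is a pair $(\sigma,x)$ with $d(\sigma;x)>\gamma$. Its *support* is $\operatorname{dom}\sigma\cup\{x\}$. Put $Q=k2^{k+1}/\gamma$. For $S\subseteq V$, the inequality $\mu(\sigma)\le\mu(\sigma)d(\sigma;x)/\gamma$ and (8) give
$$\sum_{\substack{\text{flags }(\sigma,x)\text{ with}\\ \text{support containing }S}}\mu(\sigma)\ \le\ \frac{k2^k}{\gamma}\sum_{e\supseteq S}\Pr[A_e]\ \le\ \begin{cases}Q&\text{if }|S|=1,\\ Q\delta&\text{if }|S|\ge2.\end{cases} \tag{9}$$

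Call a bad assignment $\tau$ *stuck* if for every $x\in\operatorname{dom}\tau$ there is a flag $(\sigma,x)$ with $\sigma\subseteq\tau$. If $\tau$ is not stuck, let $\operatorname{bl}(\tau)$ be a variable with no such flag. It remains to find a family that has mass at most $\eta/2$ at every variable and contains a subassignment of each stuck $\tau$. We may assume that stuck assignments exist.

**Step 1: a linear program.** Take a variable $z_\rho\ge0$ for each nonempty subassignment $\rho$ of a stuck assignment. Minimize $t$ subject to
$$\sum_{\rho\subseteq\tau}z_\rho\ge1\quad(\tau\text{ stuck}),\qquad\quad\sum_{\rho:\ y\in\operatorname{dom}\rho}\mu(\rho)z_\rho\le t\quad(y\in V).$$
We will show that the optimum satisfies
$$t\le2^{k^2}kQ\,(Q\delta)^{1/k^2}. \tag{10}$$
The family $\{\rho:z_\rho\ge2^{-k}\}$ contains a subassignment of each stuck $\tau$. Its mass at each variable is at most $2^kt$, which by (10) is at most $\eta/2$ for small $\delta$. Adding this family to $\mathcal E$ then proves the lemma.

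By duality there are $\nu_\tau\ge0$ and $\alpha_y\ge0$ such that $\sum_\tau\nu_\tau=t$, $\sum_y\alpha_y=1$, and
$$\sum_{\tau\supseteq\rho}\nu_\tau\le\mu(\rho)\sum_{y\in\operatorname{dom}\rho}\alpha_y\qquad\text{for every }\rho.$$
Fix an order of $V$ along which $\alpha$ is nondecreasing. List the variables of each stuck $\tau$ in this order as $v_1,\dots,v_r$. For each $i$, choose a nonempty set $S_i\subseteq[r]\setminus\{i\}$ such that $(\tau|_{S_i},v_i)$ is a flag. Here $\tau|_S$ denotes the restriction of $\tau$ to the positions in $S$.

There are at most $2^{k^2}$ types $(r,S_1,\dots,S_r)$. Fix a type whose total $\nu$-weight $t'$ is at least $2^{-k^2}t$, and draw $\tau$ of this type with probability $\nu_\tau/t'$. Then
$$\Pr[\tau\supseteq\rho]\le\frac k{t'}\,\mu(\rho)\max_{y\in\operatorname{dom}\rho}\alpha_y. \tag{11}$$
In particular, all $\alpha_{v_i}$ are positive almost surely.

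**Step 2: a submodular function.** A *pattern* is a pair $P=(I,J)$ with $J\subseteq I\subseteq[r]$ and $I\ne\emptyset$. It reveals the names of the variables at positions in $I$, and their values at positions in $J$. Unions, intersections and inclusions of patterns are coordinatewise. Writing $\mathsf H$ for entropy, put
$$h(P)=\mathsf H\big((v_i)_{i\in I},\,\tau|_J\big)+\mathbb E\log\mu(\tau|_J),$$
$$F(P)=h(P)+\mathbb E\log\alpha_{v_{\max I}}+\log(k/t').$$

Both $h$ and $F$ are submodular on pairs of patterns whose sets $I$ intersect. Indeed, entropy is submodular, the second term of $h$ is additive over $J$, and a nondecreasing function of $\max I$ is submodular.

We will use the following form of Jensen's inequality, and its conditional version:
$$\mathsf H(Z)+\mathbb E\log f(Z)\le\log\sum_zf(z). \tag{12}$$
Applied to the values at positions in $I\setminus J$, conditionally on what $P$ reveals, it gives $h(I,I)\le h(I,J)$. Also, (11) gives $F(I,I)\ge0$. Hence
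$$F(P)\ge0\quad\text{for every pattern }P. \tag{13}$$

The pattern $P_i=(S_i\cup\{i\},S_i)$ reveals a flag, and distinct outcomes give distinct flags. Bound the largest $\alpha_y$ on the support of a flag by the sum of the $\alpha_y$ over that support. Then (12), (9) and $\sum_y\alpha_y=1$ give
$$F(P_i)\le\Lambda:=\log(kQ/t').$$

Call a pattern *connected* if it is a union of patterns $P_j$ whose sets $S_j\cup\{j\}$ form a connected hypergraph. Adding these patterns one at a time, submodularity and (13) give
$$F(U)\le k\Lambda\quad\text{for every connected pattern }U. \tag{14}$$

**Step 3: removing all the values from a flag.** For each $i$, let $U_i=(I_i,J_i)$ be the union of all connected patterns $(I,J)$ with $i\in I\setminus J$. Then $U_i$ is connected, it contains $P_i$, and $i\in I_i\setminus J_i$. Fix $i$ such that $(\max I_i,|I_i|)$ is lexicographically least.

We claim that $i\in I_j$ for every $j\in S_i$. The pattern $U_i\cup U_j$ is connected because $j\in I_i\cap I_j$. If $i\notin I_j$, the definition of $U_i$ therefore gives $U_j\subseteq U_i$. Then $I_j\subsetneq I_i$, contrary to the choice of $i$.

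Start with $P=P_i$. As long as $P=(I,J)$ has $J\ne\emptyset$, pick $j\in J$ and replace $P$ by $P\cap U_j$. By the claim, this step keeps both $i$ and $j$ in $I$. It removes $j$ from $J$.

At each step $\max I\le\max I_i\le\max I_j$, so $P\cup U_j$ and $U_j$ have the same largest position. By submodularity, (13) and (14),
$$h(P\cap U_j)-h(P)\le h(U_j)-h(P\cup U_j)=F(U_j)-F(P\cup U_j)\le k\Lambda.$$
After at most $k$ steps we reach a pattern $P=(I,\emptyset)\subseteq P_i$ with $|I|\ge2$ and $h(P)\le h(P_i)+k^2\Lambda$.

On the other hand, apply (12) to the flag revealed by $P_i$, conditionally on $(v_l)_{l\in I}$. The second case of (9) gives $h(P_i)-h(P)\le\log(Q\delta)$. Thus $-k^2\Lambda\le\log(Q\delta)$, that is, $t'\le kQ(Q\delta)^{1/k^2}$. This proves (10). ∎

## 5. The algorithm: proof of Theorem 1(a)

Choose an integer $N$ such that, with $R=k^2N$,
$$\frac{\lambda^{-N}}{\lambda-1}\le\frac1{12R}.$$
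Put $\eta=1/(12RN^k)$, which determines $K$. We will choose $\gamma$ next and $\delta$ last.

Reduce to finite domains and apply Lemma 4. Let $A_{e,x}$ be the set of $\tau\in A_e$ that contain no member of $\mathcal E$ and have $\operatorname{bl}(\tau)=x$. Put $q_{e,x}=\Pr[A_{e,x}]$, and take $w$ from Lemma 3. The vector $w$ is used only in the analysis.

### Records and trees

The algorithm keeps a table. For each variable $x$ it has a column of *cells* $(x,0),\dots,(x,N-1)$, filled with independent samples of $x$.

A *record* consists of an edge $e$ (its scope), a *target* $x\in e$, and one cell in each column of $e$. The cell in column $x$ is its *target cell*. The record *holds* if the contents of its cells form a member of $A_{e,x}$. In a random table this has probability $q_{e,x}$.

An *$x$-tree* $T$ and its *index* $\iota(T)$ are defined recursively. There are two kinds:

- A *leaf* labelled $x$ is an $x$-tree of index $0$.
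- A *node* labelled $(e,x)$, where $x\in e$, with a $y$-tree $T_y$ attached for each $y\in e$, is an $x$-tree of index $1+\iota(T_x)$.

In the second case, the root of $T_y$ is the *$y$-child* of the node. The node carries the record with scope $e$, target $x$ and cells $(y,\iota(T_y))$ for $y\in e$. The *size* of a tree is its number of nodes, not counting leaves.

List the nodes of a tree in breadth-first order, ordering siblings by a fixed order on $V$. A non-root node *offends* if its scope shares a variable other than its target with the scope of an earlier node. A tree is *clean* if no node offends.

A *loop* is a pair $(\mathcal R,r^*)$ with the following properties.

- $\mathcal R$ is a nonempty set of fewer than $kN$ records, no two of which share a cell. Their scopes form a connected hypergraph, whose vertex set we call $U$.
- $r^*$ is a record whose target $x$ lies in $U$, and whose scope contains another variable $z\in U$.
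- No record of $\mathcal R$ uses the target cell of $r^*$.

**Lemma 5.** *Consider a tree of size at most $kN$ whose cells lie in the table. If it is clean, no two of its nodes share a cell. Otherwise some of its records form a loop.*

*Proof.* Suppose that none of the first $j$ nodes offends, and consider those among them whose scope contains a given variable $y$. Each of these except the first has target $y$, so it is the $y$-child of an earlier one. Hence they form a path, along which the cell used in column $y$ drops by one at each step. So no two of the first $j$ nodes share a cell.

Now suppose that node $j+1$ offends and has target $x$. It is the $x$-child of the last node on the path for $x$, so its target cell is new. Therefore it forms a loop with the first $j$ records. ∎

### Sweeps

An *obstruction* is any one of the following events about the table.

- **(E)** For a given $\rho\in\mathcal E$ and a given cell in each column of $\operatorname{dom}\rho$: these cells contain $\rho$.
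- **(T)** For a given clean tree of size between $N$ and $kN$ whose cells lie in the table: all its records hold.
- **(L)** For a given loop: all its records hold.

A *sweep* maintains a $y$-tree $T_y$ for each variable $y$, initially a leaf. The current value of $y$ is the content of the cell $(y,\iota(T_y))$. The sweep repeats the following steps.

1. If the current values form a solution, output it.
2. Otherwise take a violated event $A_e$, and let $\tau$ be the current assignment to $e$. If $\tau$ contains a member of $\mathcal E$, stop and report the corresponding obstruction (E).
3. Let $x=\operatorname{bl}(\tau)$. Form the tree $T$ with root $(e,x)$ and subtrees $(T_y)_{y\in e}$.
4. If $T$ is not clean, stop and report the obstruction (L) given by Lemma 5. If $T$ is clean and has size at least $N$, stop and report (T).
5. Set $T_x:=T$. This moves $x$, and no other variable, to its next cell.

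Every stored tree has size less than $N$, hence index less than $N$, and all its records hold. So the tree formed in step 3 has size at most $kN$, its cells lie in the table, and its records hold. Within $nN$ iterations, a sweep therefore finds either a solution or an obstruction that occurs.

**The algorithm** runs a sweep. If the sweep reports an obstruction, the algorithm resamples all the columns involved in it and starts a new sweep.

### Obstructions are rare

**Lemma 6.** *For suitable $\gamma$ and $\delta$, the probabilities of the obstructions involving any given column $y$ sum to at most $1/(4R)$.*

*Proof.* We show that each type contributes at most $1/(12R)$.

**Type (E).** By Lemma 4(i), the contribution is at most $N^k\eta=1/(12R)$.

**Type (T).** Give each tree the weight $\prod\lambda q_{e,x}$, where the product is over its nodes. By the first inequality in (2) and induction on depth, the total weight of all $x$-trees is at most $w_x$.

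Let $Y_d$ be the total weight of trees with a marked leaf labelled $y$ at depth $d$. Then $Y_0=1$. A marked tree counted by $Y_{d+1}$ is obtained from a marked $v$-tree counted by $Y_d$ by adding a root $(e,x)$ with $e\ni v$, together with subtrees for the variables in $e-v$. By (2), the total weight of these additions is at most
$$\lambda\sum_{e\ni v}q_ew^{e-v}\le\lambda^{-1}.$$
Hence $Y_d\le\lambda^{-d}$.

A tree involving column $y$ has a leaf labelled $y$, found by following $y$-children. By Lemma 5, the probability of an obstruction (T) is $\prod q_{e,x}$, which is at most $\lambda^{-N}$ times the weight of its tree. So the contribution is at most
$$\lambda^{-N}\sum_{d\ge1}\lambda^{-d}\le\frac1{12R}.$$

**Type (L).** Here implicit constants depend only on $k$, $N$ and $K$. A loop uses at most $R$ cells. There are two cases.

*Loops with $y\in U$.* List $\mathcal R$ so that the first scope contains $y$ and each later scope meets an earlier one. By (8), the probabilities of all records whose scope contains a given variable sum to at most $2N^k$. The records of $\mathcal R$ are independent, so
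$$\sum_{\mathcal R}\Pr[\text{all records of }\mathcal R\text{ hold}]\le\sum_{j<kN}(2RN^k)^j=O(1).$$

Fix $\mathcal R$ and condition on the contents of its cells. There are $O(1)$ choices for $x$, for $z$, and for the set $Z$ of cells that $r^*$ shares with $\mathcal R$. For each choice we sum the conditional probabilities of the possible records $r^*$.

- If $Z=\emptyset$, the sum is at most $2\delta N^k$ by (8), because the scope contains both $x$ and $z$.
- If $Z\neq\emptyset$, let $\sigma$ be its contents. Then $x\notin\operatorname{dom}\sigma$. The sum vanishes unless $\sigma\subseteq\tau$ for some $\tau$ in some $A_{e,x}$. In that case it is at most $N^kd(\sigma;x)\le N^k\gamma$ by Lemma 4(ii).

These loops therefore contribute $O(\gamma+\delta)$.

*Loops with $y$ in the scope of $r^*$.* The probabilities of the possible records $r^*$ sum to at most $2N^k$. Fix $r^*$, with target $x$, and fix $z$. Condition on contents $\tau$ of its cells for which $r^*$ holds. The records of $\mathcal R$ are still independent.

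List $\mathcal R$ so that the first scope contains $z$ and each later scope meets an earlier one. Each scope then contains an *anchor*, which is either $z$ or a variable of an earlier scope. Given the earlier records, there are $O(1)$ choices for the anchor of the next record and for the set $Z$ of cells it shares with $r^*$. Let $\sigma\subseteq\tau$ be the contents of $Z$. The conditional probabilities of the possible next records sum to at most $2N^k$ if $Z=\emptyset$, and to at most $N^kd(\sigma)\le N^kK$ otherwise.

There is a better bound for the first record in the list whose scope contains $x$. Its anchor differs from $x$. Also $x\notin\operatorname{dom}\sigma$, because it does not use the target cell of $r^*$. So its sum is at most $2\delta N^k$ if $Z=\emptyset$, and at most $N^kd(\sigma;x)\le N^k\gamma$ otherwise.

Summing over the length of the list and the position of this record shows that these loops also contribute $O(\gamma+\delta)$.

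The constants $N$ and $K$ do not depend on $\gamma$ or $\delta$. So we can choose a rational $\gamma>0$ such that type (L) contributes at most $1/(12R)$ whenever $\delta\le\gamma$. Finally, choose $\delta\le\gamma$ small enough for Lemmas 3 and 4. ∎

### Completing the proof

Regard the columns as independent variables, and the obstructions of positive probability as bad events. Each obstruction $O$ involves at most $R$ columns. By Lemma 6, the obstructions that share a column with $O$ have total probability at most $1/4$. So the numbers $\zeta_O=2\Pr[O]\le1/2$ satisfy the hypothesis of Theorem MT.

Our algorithm is an initial segment of a run of the MT algorithm on this system. The expected number of unsuccessful sweeps is therefore at most $\sum_O4\Pr[O]\le n/R$. Including the preprocessing of Section 4, the expected running time is $C(k,\varepsilon)(n+m)^{O(k)}$.

Finally, the output is assembled from countably many independent samples of the original variables. If the solutions had probability zero, then almost surely no combination of these samples would be a solution. Hence $(H,p)$ is safe. ∎

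## 6. Complete hypergraphs: proof of Theorem 2

Write $p=c/\binom{n-1}{k-1}$. The overlap is $c(k-1)/(n-1)=o(1)$. We will use the elementary fact
$$\min_{t\ge0}\Big(1+\frac{a\,t^k}k-t\Big)=1-\Big(1-\frac1k\Big)a^{-1/(k-1)}>0\qquad\text{for }a>c_k. \tag{15}$$

### Part (a)

By Theorem 1, it suffices to show that for large $n$ the order condition holds for each fixed $c<c_k$ and fails for each fixed $c>c_k$.

All orders are equivalent, so take $V=[n]$ with its natural order. Put $W_j=1/u_j$. Let $s_r(j)$ be the $r$-th elementary symmetric polynomial of $W_1,\dots,W_j$, and put $\omega_j=s_1(j)/n$. By (1),
$$u_{j+1}=1-p\,s_{k-1}(j),\qquad\quad s_1(j)=j+p\,s_k(j).$$
If $W_1,\dots,W_j$ are positive and bounded by a constant, then $s_r(j)=s_1(j)^r/r!+O(n^{r-1})$ for $r\le k$. In that case, uniformly in $j$,
$$u_{j+1}=1-c\,\omega_j^{k-1}+o(1),\qquad\quad\omega_j=\frac jn+\frac{c\,\omega_j^k}k+o(1). \tag{16}$$

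Let $c<c_k$. We show by induction that $u_j\ge(1-c/c_k)/2$ and $\omega_j\le k/(k-1)$. If these bounds hold up to $j$, then (16) gives $u_{j+1}\ge1-c/c_k-o(1)$. Hence $\omega_{j+1}\le k/(k-1)+o(1)$. Applying (16) again,
$$\omega_{j+1}\le1+\frac{c/c_k}{k-1}+o(1)<\frac k{k-1}.$$

Now let $c>c_k$, and suppose the order condition holds. Replace $c$ by some $a\in(c_k,c)$. By Section 2, all the $u_j$ are then at least $1-a/c$. So (16) gives $\omega_n=1+a\omega_n^k/k+o(1)$, which contradicts (15). ∎

### Part (b)

Let $Z_j$ be the sum of $(-p)^{|I|}$ over the matchings $I$ on the first $j$ vertices. Then
$$Z_j=Z_{j-1}-p\binom{j-1}{k-1}Z_{j-k}.$$
Suppose Shearer's condition holds. Then every $Z_j$ is positive, and $r_j:=Z_{j-1}/Z_j\ge1$.

Fix $a\in(c_k,kc)$. For the last $\Omega(n)$ values of $j$ we have $p\binom{j-1}{k-1}\ge a/k$, and so
$$r_j\ge1+\frac ak\,r_jr_{j-1}\cdots r_{j-k+1}.$$
This forces $r_{j-1}<k/a$.

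Let $\beta>0$ be the minimum in (15). The same inequality gives $r_j\ge\beta+\min(r_j,\dots,r_{j-k+1})$, and hence $r_j\ge\beta+\min(r_{j-1},\dots,r_{j-k+1})$. So the minimum of $k-1$ consecutive ratios grows by at least $\beta$ every $k-1$ steps. For large $n$ this contradicts $r_{j-1}<k/a$. ∎

### Part (c)

Fix $c'\in(\ln\frac k{k-1},c)$ and put $p'=c'/\binom{n-1}{k-1}$.

**Step 1: an ideal process.** Start with a random hypergraph that contains each $k$-set independently with probability $p'$. In each step, an edge $e$ that is present is selected, in any way depending on the past. All edges meeting $e$ are deleted. Then each $k$-set meeting $e$ is created independently with probability $p'$. The process ends when no edge is present.

We construct a system whose violated events follow this process closely. Let the variables be uniform on $\mathbb Z_M$, and put each element of $\mathbb Z_M^e$ into $A_e$ independently with probability $p'$.

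Fix a nonempty set $S\subseteq V$ and values for the variables outside $S$. Partition $\mathbb Z_M^S$ into lines parallel to $(1,\dots,1)$. At the $M$ points of a line, the sets of violated edges meeting $S$ are independent, and each has the ideal distribution. For fixed $n$, there are only polynomially many such lines as $M\to\infty$.

By Hoeffding's inequality and a union bound, for large $M$ there is therefore a system with the following properties:

- The initial set of violated edges is within total variation distance $\exp(-n)$ of the ideal one. In particular, $\Pr[A_e]\le p$.
- The same holds for the outcome of any resampling, from any assignment.
- Each $A_e$ depends on all the variables of $e$.

Put $s=\lfloor n^{1/6}\rfloor$. By coupling, it suffices to show that the ideal process lasts $\exp(\Omega(s))$ steps with probability $1-o(1)$. Call an event *unlikely* if it has probability $\exp(-\Omega(s))$.

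**Step 2: preliminary bounds.** If the process ends within $s$ steps, then some $ks$ vertices meet all the initial edges. This has probability at most $n^{ks}(1-p')^{\binom{n-ks}k}=\exp(-\Omega(n))$.

It is unlikely that there are more than $sn$ initial edges, or that a given step creates more than $s$ edges. While neither has happened, at most $2sn$ edges are present. This is because each present edge is either initial or was created at the latest resampling of one of its vertices.

By a union bound over starting times, it now suffices to prove the following. Consider a window of $s$ steps that starts from a hypergraph $G_0$ with at most $2sn$ edges. Then it is unlikely that each step creates at most $s$ edges and the process ends at the last step of the window.

**Step 3: spoiled edges and representatives.** Expose the candidate edges one at a time, and call the edges created in the window *fresh*. If a fresh edge $f$ is created when $e$ is selected, the vertices of $f\cap e$ are its *inner* vertices and the others are its *outer* vertices. Call a vertex *high* if its degree in $G_0$ exceeds $\sqrt n$.

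A fresh edge is *spoiled* if it has at least two inner vertices, or if one of its outer vertices

- is high, or
- belongs to an earlier fresh edge, or
- shares an edge of $G_0$ with a non-high vertex of an earlier fresh edge.

While there are at most $s^2$ fresh edges, these three conditions exclude $O(s^2\sqrt n)=o(n)$ vertices in total. So each step has only $o(n^{k-1})$ candidates that would be spoiled. Let $b$ be the number of spoiled edges. By Chernoff's bound, for any fixed $\beta>0$ it is unlikely that $b\ge\beta s/(k+1)$.

A *star* is a pair consisting of a step and a vertex $v$, such that this step creates an edge whose only inner vertex is $v$. Each of the $k$ resampled vertices in a step yields a star independently, with probability $1-\exp(-c')+o(1)$. Since $k(1-\exp(-c'))>1$, there is a fixed $\beta>0$ for which it is unlikely that $s$ steps yield fewer than $(1+\beta)s$ stars.

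Choose one edge for each star and discard the spoiled ones. Outside these unlikely events, at least $(1+\beta)s-b$ edges remain. Call them *representatives*.

**Step 4: some representative survives.** Suppose two distinct unspoiled fresh edges are present at the same time and share a vertex. That vertex must be inner for the later edge. If the earlier edge came from a previous step, it would have been deleted. So the two edges belong to the same star.

We now bound the number of representatives deleted by a step, according to the edge $e$ that it selects.

- If $e$ is fresh and unspoiled, it can delete only the representative of its own star.
- If $e$ has been present since the window began, it meets fresh edges only in their outer vertices. If it met two representatives, the later one would be spoiled. So it deletes at most one.
- If $e$ is spoiled, it deletes at most $k$ representatives, because those present are pairwise disjoint. There are at most $b$ such steps.

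In total, at most $s+kb<(1+\beta)s-b$ representatives are deleted. So an edge is still present at the end of the window. ∎
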